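\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[framemethod=tikz]{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\mdfdefinestyle{MyFrame}{linecolor=black,outerlinewidth=1pt,roundcorner=5pt,
innertopmargin=\baselineskip,innerbottommargin=\baselineskip}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\rb}{\overline{\varrho}}
\newcommand{\tb}{\overline{\vartheta}}
\newcommand{\pb}{\overline{p}}
\newcommand{\tvr}{\widetilde{\varrho}}
\newcommand{\tvt}{\widetilde{\vartheta}}
\newcommand{\vu}{{\bf u}}
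\newcommand{\vv}{{\bf v}}
\newcommand{\vU}{{\bf U}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\Ds}{\mathbb{D}_x}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\D}{{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\intO}[1]{\int_\Omega #1\dx}
\newcommand{\intI}[1]{\int_I\int_\Omega #1\dx\dt}
\newcommand{\intQ}[1]{\int_0^\infty\!\!\int_\Omega #1\dx\dt}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{[\![#1]\!]}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
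\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ra}{{\rm Ra}}
\newcommand{\Nus}{{\rm Nu}}

\begin{document}

\title{\bf Long--time validity of the Oberbeck--Boussinesq approximation for arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three--dimensional Navier--Stokes--Fourier system with prescribed wall temperature at low Mach and Froude numbers, on an infinite time interval and for arbitrary initial data of finite energy. Every weak solution enters an absorbing set on which the scaled fluctuations are bounded independently of the Mach number. It then stays close, in a strong topology, to the attractor of the Oberbeck--Boussinesq system, and its time averages approach stationary statistical solutions of that system. For the compressible Rayleigh--B\'enard problem we obtain a sharp threshold. Below the critical Rayleigh number, corrected by the adiabatic gradient, all weak solutions converge exponentially to the state of rest. Above it, this state is nonlinearly unstable. We also extend the classical bound $\Nus\lesssim\Ra^{1/2}$ to the compressible fluid at low Mach number.
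\end{abstract}

{\small
\noindent{\bf 2020 Mathematics Subject Classification:} 35B40 (primary); 35B25, 35B41, 35Q30, 76E06 (secondary).

\tableofcontents
}

\section{Introduction}

Convection in a fluid heated through its boundary is usually studied by means of the Oberbeck--Boussinesq approximation. The main questions concern long times: whether the fluid comes to rest, which states it visits, and how much heat it carries on average. The real fluid is compressible, and one would like to know that the answers given by the approximation apply to it.

The approximation has been derived from the Navier--Stokes--Fourier system by Feireisl and Novotn\'y \cite[Chapter 5]{FN} for insulating walls. For a prescribed wall temperature, the limit was identified by Bella, Feireisl and Oschmann \cite{BFO} in the case of well--prepared data. Fanelli and Feireisl \cite{FF}, whose work is our starting point, proved weak convergence to the same system for ill--prepared data. These results share two limitations:
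\begin{itemize}
\item the \emph{time interval is fixed}, and the bounds grow exponentially with its length;
\item even ill--prepared data have density and temperature within $O(\ep)$ of constants, where $\ep$ is the Mach number. The \emph{smallness of the fluctuations is assumed}.
\end{itemize}

The long--time behaviour has been studied for each of the two systems separately. Feireisl, Rocca and Schimperna \cite{FRS} constructed a trajectory attractor for the limit system. For the compressible system at a fixed Mach number, Feireisl and \'Swierczewska-Gwiazda \cite{FS} found an absorbing set, an attractor and stationary statistical solutions; see \cite{FLSY} for a recent numerical study. Feireisl, Lu and Sun \cite{FLS} proved that all weak solutions tend to equilibrium if the driving is small enough, without identifying the threshold. Steady solutions and their bifurcations were followed to the Boussinesq limit by Nishida, Padula and Teramoto \cite{NPT}. To our knowledge, the global dynamics of the two systems have not been connected.

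Our aim is to remove both limitations. We obtain:
\begin{itemize}
\item an absorbing set of the size $O(\ep)$ predicted by the Boussinesq scaling, for all finite energy data and at any Rayleigh number;
\item attraction of all weak solutions by the Oberbeck--Boussinesq attractor, up to an error that vanishes with $\ep$, and convergence of their statistics;
\item a proof that the linear criterion of Jeffreys \cite{Jef} decides between global stability and nonlinear instability of the compressible layer;
\item the bound of Howard \cite{How} and Doering--Constantin \cite{DC} on the heat transport, for weak solutions of the complete system. An anelastic model was treated in \cite{ALR}.
\end{itemize}

\subsection{Primitive Navier--Stokes--Fourier system}

The fluid occupies either a bounded domain $\Omega\subset\R^3$ of class $C^3$, or the layer $\Omega=\mathbb{T}^2\times(0,1)$ with arbitrary horizontal periods. Its density $\vr$, temperature $\vt$ and velocity $\vu$ solve the \emph{Navier--Stokes--Fourier (NSF) system}, scaled as in \cite{BFO,FF}:
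\begin{mdframed}[style=MyFrame]
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\ep^2}\Grad p(\vr,\vt)&=\Div\bS(\vt,\Ds\vu)+\frac1\ep\vr\Grad G,\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)-\Div\big(\kappa(\vt)\Grad\log\vt\big)&=\sigma_0,\label{i3}
\end{align}
where $\sigma_0=\ep^2\vt^{-1}\,\bS(\vt,\Ds\vu):\Ds\vu+\kappa(\vt)|\Grad\log\vt|^2$.
\end{mdframed}
The pressure $p$, the internal energy $e$ and the entropy $s$ satisfy Gibbs' equation $\vt Ds=De+pD(1/\vr)$. The symbol $\Ds$ denotes the symmetric gradient, and
\[
\bS(\vt,\Ds\vu)=2\mu(\vt)\Big(\Ds\vu-\frac13\Div\vu\,\mathbb{I}\Big)+\eta(\vt)\Div\vu\,\mathbb{I}.
\]
We write $\av{f}$ for the mean of $f$ over $\Omega$. We fix constants $\rb,\tb>0$ and functions $G,\fT_B\in C^2(\overline\Omega)$ of any size, with $\av{G}=0$, and we prescribe
\begin{equation}\label{i4}
\vt|_{\partial\Omega}=\tb+\ep\fT_B,\qquad\av{\vr}=\rb.
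\end{equation}
The velocity satisfies either the no--slip or the complete slip conditions. They correspond to the spaces
\[
V=W^{1,2}_0(\Omega;\R^3)\qquad\mbox{and}\qquad V=\{\vu\in W^{1,2}(\Omega;\R^3)\ |\ \vu\cdot{\bf n}|_{\partial\Omega}=0\},
\]
respectively.

The norms of $L^q(\Omega)$, $W^{1,2}(\Omega)$ and $W^{-1,2}(\Omega)$ are denoted by $\|\cdot\|_q$, $\|\cdot\|_{1,2}$ and $\|\cdot\|_{-1,2}$. The constants $c,C>0$, and those hidden in $\lesssim$ and $\approx$, depend only on $\Omega,V,\rb,\tb,G,\fT_B$ and the constitutive functions. They are \emph{independent of $\ep$, of the solution and of time}. Any further dependence is shown by a subscript or stated in the text.

\subsection{Static solutions}\label{S}

A state of rest requires the temperature gradient to be parallel to $\Grad G$, as one sees by taking the curl of \eqref{i2}. In general no such state exists, and our general results do not use one. It does exist in the \emph{Rayleigh--B\'enard problem}
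\begin{equation}\label{RB}
\Omega=\mathbb{T}^2\times(0,1),\quad V=W^{1,2}_0(\Omega;\R^3),\quad G=g\Big(\frac12-x_3\Big),\quad\fT_B=\Gamma(1-x_3),
\end{equation}
where $g>0$ and $\Gamma\in\R$. Here the static solution $(\tvr,\tvt)=(\tvr_\ep,\tvt_\ep)(x_3)$ is given by \eqref{i4} and
\begin{equation}\label{S1}
\big(\kappa(\tvt)\tvt'\big)'=0,\qquad p(\tvr,\tvt)'=-\ep g\tvr.
\end{equation}
The first equation is integrated explicitly. The second is then an ordinary differential equation for $\tvr$, whose mass increases with $\tvr(0)$. For small $\ep$ this yields
\begin{equation}\label{S2}
\|\tvr-\rb\|_{C^1}+\|\tvt-\tb\|_{C^2}\lesssim\ep,\qquad\tvt'=-\ep\Gamma+O(\ep^2).
\end{equation}

\subsection{Target Oberbeck--Boussinesq system}

Let $\pb,\overline s,p_\vr,p_\vt,c_v,\mu_0,\kappa_0$ be the values of $p,s,\partial_\vr p,\partial_\vt p,\partial_\vt e,\mu,\kappa$ at $(\rb,\tb)$. We set
\[
\alpha=\frac{p_\vt}{\rb p_\vr},\qquad c_p=c_v+\frac{\tb\alpha p_\vt}{\rb},\qquad\lambda=1-\frac{c_v}{c_p},\qquad\Lambda f=f-\lambda\av{f}.
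\]
Under our hypotheses $\alpha>0$ and $0<\lambda<1$, so $\Lambda$ is symmetric and positive definite on $L^2(\Omega)$. The fluctuations
\begin{equation}\label{fl}
X_\ep=(r_\ep,\fT_\ep,\vu),\qquad r_\ep=\frac{\vr-\rb}\ep,\qquad\fT_\ep=\frac{\vt-\tb}\ep,
\end{equation}
will be compared with solutions $(\fR,\fT,\vU)$ of the \emph{Oberbeck--Boussinesq (OB) system}:
\begin{mdframed}[style=MyFrame]
\begin{align}
\rb(\partial_t\vU+\vU\cdot\Grad\vU)+\Grad\Pi&=\Div\bS(\tb,\Ds\vU)-\rb\alpha\fT\Grad G,\qquad\Div\vU=0,\label{OB1}\\
\rb c_p(\partial_t\Lambda\fT+\vU\cdot\Grad\fT)&=\kappa_0\Del\fT+\rb\,\tb\alpha\,\vU\cdot\Grad G,\qquad\fT|_{\partial\Omega}=\fT_B,\label{OB2}\\
p_\vr\fR+p_\vt(\fT-\av{\fT})&=\rb G.\label{OB3}
\end{align}
\end{mdframed}
In terms of $\Theta=\Lambda\fT$, this is the system with a non--local boundary condition found in \cite{BFO,FF}.

In the spirit of \cite{FRS}, we define the \emph{attractor} $\cA$ as the set of bounded weak solutions on the whole time axis. More precisely, we require
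\[
\fT,\ \vU\in L^\infty(\R;L^2(\Omega)),\qquad\fT-\fT_B\in L^2_{\rm loc}(\R;W^{1,2}_0(\Omega)),\qquad\vU\in L^2_{\rm loc}(\R;V).
\]
Equation \eqref{OB1} is tested by solenoidal $C^1$ fields in $V$, equation \eqref{OB2} holds in distributions, and
\begin{equation}\label{OB4}
\ddt\intO{\frac\rb2|\vU|^2}+\intO{\bS(\tb,\Ds\vU):\Ds\vU}\le-\rb\alpha\intO{\fT\,\vU\cdot\Grad G}\quad\mbox{in distributions on }\R.
\end{equation}

\subsection{Long--time limit, main ideas of the proof}

The argument is organized as follows.
\begin{enumerate}[(i)]
\item Section \ref{L} describes the weak solutions, and Section \ref{m} contains the main results.
\item In Section \ref{e}, we construct the absorbing set. This is the central step.
\item In Section \ref{w}, we show that solutions in the absorbing set converge strongly as $\ep\to0$.
\item In Section \ref{A}, we deduce the results on the attractor and the heat transport.
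\item Section \ref{O} deals with the onset of convection.
\end{enumerate}

Let us explain the difficulty in (ii). The wall heating supplies energy through a term of the form $\int\vr s\,\vu\cdot\Grad\Xi$, where $\Xi$ extends $\fT_B$. In the OB system, this term is absorbed by the dissipation once $\Xi$ is concentrated near the wall. In the NSF system, the entropy depends also on the density, which does not diffuse, has no boundary condition and is bounded only in $L^{5/3}$. If mass gathers at the wall, a concentrated $\Xi$ makes the term larger.

We therefore choose the extension according to the current energy. At small unscaled energies, Hopf's cut--off \cite{Hopf} suffices. At large energies we use the Third law of thermodynamics and pressure estimates, as in \cite{FS}. Between these regimes, the actual Mach number is of order one and the Reynolds number is of order $1/\ep$. There we test the momentum equation by a field normal to the wall, for which the singular part of the convective term has the same sign as the pressure. This excludes concentration of mass at the wall, uniformly in $\ep$.

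The difficulty in (v) is different. The sharp threshold for the OB system comes from Joseph's functional \cite{Jos}, in which the kinetic and thermal energies have a particular ratio. A weak solution of the NSF system has only one energy inequality, with a ratio fixed by thermodynamics. We show that this inequality gives exponential decay up to a compact term, and we control that term by the limit dynamics.

\section{Weak solutions to the primitive NSF system}\label{L}

We use the solutions of Chaudhuri and Feireisl \cite{CF}, written with an entropy production measure as in \cite{FF}.

\begin{Definition}[{\bf Weak solution}]\label{D1}
Let $\vr_0\ge0$, $\vt_0>0$, $\vu_0$ have finite energy, and let $\av{\vr_0}=\rb$. A \emph{weak solution} with these data is a triple $(\vr,\vt,\vu)$ on $(0,\infty)\times\Omega$ with the following properties.
\begin{itemize}
\item {\bf Regularity.} We have $\vr\ge0$, $\vt>0$ a.e., condition \eqref{i4} holds, and for any $T>0$
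\[
\vr|\vu|^2+\vr e\in L^\infty(0,T;L^1(\Omega)),\quad\vu\in L^2(0,T;V),\quad\vt^{\beta/2},\log\vt\in L^2(0,T;W^{1,2}(\Omega)),
\]
with $\beta$ from \eqref{c3} below.
\item {\bf Equation of continuity.} For $b(\vr)=\vr$, and for any $b\in C^1[0,\infty)$ with $b'$ compactly supported,
\[
\intQ{\Big[b(\vr)\partial_t\varphi+b(\vr)\vu\cdot\Grad\varphi+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\varphi\Big]}=-\intO{b(\vr_0)\varphi(0)}
\]
for all $\varphi\in C^1_c([0,\infty)\times\overline\Omega)$.
\item {\bf Momentum equation.} For all $\bphi\in C^1_c([0,\infty)\times\overline\Omega;\R^3)$ with $\bphi(t)\in V$,
\[
\intQ{\Big[\vr\vu\cdot\partial_t\bphi+\Big(\vr\vu\otimes\vu+\frac p{\ep^2}\mathbb{I}-\bS\Big):\Grad\bphi+\frac\vr\ep\Grad G\cdot\bphi\Big]}=-\intO{\vr_0\vu_0\cdot\bphi(0)}.
\]
\item {\bf Entropy balance.} There is a Radon measure $\sigma\ge\sigma_0$ on $[0,\infty)\times\Omega$ such that
\[
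-\intQ{\Big[\vr s\,\partial_t\varphi+(\vr s\vu-\kappa\Grad\log\vt)\cdot\Grad\varphi\Big]}=\int\varphi\,\D\sigma+\intO{\vr_0s(\vr_0,\vt_0)\varphi(0)}
\]
for all $\varphi\in C^1_c([0,\infty)\times\Omega)$.
\item {\bf Ballistic energy inequality.} Let $\vt_B\in C^1(\overline\Omega)$ be any positive extension of the wall temperature, and set $B=\intO{(\frac12\ep^2\vr|\vu|^2+\vr e-\vt_B\vr s)}$. Then
\begin{align}
&-\int_0^\infty\psi'B\dt+\int\psi\vt_B\,\D\sigma\nonumber\\
&\qquad\le\psi(0)B(0)+\intQ{\psi\Big[\ep\vr\vu\cdot\Grad G-(\vr s\vu-\kappa\Grad\log\vt)\cdot\Grad\vt_B\Big]}\label{bal}
\end{align}
for all $\psi\in C^1_c[0,\infty)$, $\psi\ge0$.
\end{itemize}
\end{Definition}

We call $t>0$ a \emph{regular time} if $\sigma(\{t\}\times\Omega)=0$ and $t$ is a Lebesgue point of $(\vr,\vr\vu,\vr s,\vr|\vu|^2,\vr e)$, viewed as a function with values in $L^1(\Omega)$. We also count $t=0$ as regular. Almost all times are regular, and the above relations may be integrated between any two regular times. Pointwise values in time are always taken at regular times.

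\subsection{Constitutive relations}

We adopt the hypotheses of \cite{FF}, with the smoothness of $P$ assumed in \cite{FN}:
\begin{equation}\label{c1}
p=\vt^{5/2}P(z)+\frac a3\vt^4,\qquad\vr e=\frac32\vt^{5/2}P(z)+a\vt^4,\qquad\vr s=\vr\,\mathcal{S}(z)+\frac{4a}3\vt^3,
\end{equation}
where $z=\vr\vt^{-3/2}$, $a>0$, and $P\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfies
\begin{equation}\label{c2}
\begin{gathered}
P(0)=0,\qquad P'>0\ \mbox{on}\ [0,\infty),\qquad\mathcal{S}'(z)=-\frac32\,\frac{\frac53P(z)-zP'(z)}{z^2}<0,\\
\lim_{z\to\infty}z^{-5/3}P(z)=p_\infty>0,\qquad\lim_{z\to\infty}\mathcal{S}(z)=0.
\end{gathered}
\end{equation}
The last condition is the Third law. The transport coefficients are of class $C^1$, and
\begin{equation}\label{c3}
\begin{gathered}
0<\underline\mu(1+\vt)\le\mu(\vt),\qquad|\mu'(\vt)|\le\overline\mu,\qquad0\le\underline\eta(1+\vt)\le\eta(\vt)\le\overline\eta(1+\vt),\\
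\kappa(\vt)\approx1+\vt^\beta,\qquad\beta>6.
\end{gathered}
\end{equation}
These hypotheses imply, for any $\delta>0$,
\begin{equation}\label{c4}
p_\infty\vr^{5/3}\le p\lesssim1+\vr^{5/3}+\vt^4,\qquad0\le\vr s\le\delta\vr+C_\delta(1+\vt^3).
\end{equation}
For the last bound, note that $\mathcal{S}(z)\le\delta$ for large $z$, while $z\mathcal{S}(z)$ is bounded on bounded sets.

\subsection{Relative energy}

Let $(\tvr,\tvt)$ be any state in a small fixed neighbourhood of $(\rb,\tb)$. A tilde marks the value of a function at this state. The relative energy is
\[
E_\ep(\vr,\vt,\vu\,|\,\tvr,\tvt)=\frac12\vr|\vu|^2+\frac1{\ep^2}\Big(\vr e-\tvt\vr s-\widetilde{\mathfrak g}\vr+\widetilde p\Big),\qquad\mathfrak g=e-\vt s+\frac p\vr.
\]
We also introduce
\begin{equation}\label{r0}
\begin{gathered}
h_1=\min\{|\vr-\tvr|^2,|\vr-\tvr|^{5/3}\},\qquad h_2=|\vt-\tvt|^2+|\vt-\tvt|^4,\\
\Sigma=\vr(s-\widetilde s),\qquad W=|\vt^{\beta/2}-\tvt^{\beta/2}|,\qquad H=\ep^2\intO{E_\ep(\vr,\vt,\vu\,|\,\tvr,\tvt)}.
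\end{gathered}
\end{equation}
The bracket in $E_\ep$ is comparable to $|\vr-\tvr|^2+|\vt-\tvt|^2$ near $(\tvr,\tvt)$, and to $1+\vr^{5/3}+\vt^4$ elsewhere; see \cite[Section 3.2 and Lemma 5.1]{FN}. Thus
\begin{equation}\label{r1}
\ep^2E_\ep\approx\ep^2\vr|\vu|^2+h_1+h_2.
\end{equation}
Distinguishing the same two regions and using \eqref{c4}, we get
\begin{equation}\label{r2}
h_2\lesssim W^2,\qquad|\Sigma|\lesssim|\vr-\tvr|+W,\qquad\|\Sigma\|_{4/3}+\|\vr-\tvr\|_{5/3}\lesssim H^{1/2}+H^{3/4}.
\end{equation}
In the same way, the remainders in the first order Taylor expansions of $p$ and $\vr s$ at $(\tvr,\tvt)$ are bounded by $C(h_1+h_2)$ for all $(\vr,\vt)$.

\subsection{Coercivity of the dissipative stress}

We need the Korn--Poincar\'e inequality
\begin{equation}\label{Korn}
\|\vu\|_{1,2}^2\lesssim\underline\mu\Big\|\Ds\vu-\frac13\Div\vu\,\mathbb{I}\Big\|_2^2+\underline\eta\|\Div\vu\|_2^2\qquad\mbox{for all}\ \vu\in V.
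\end{equation}
It always holds in the no--slip case. In the slip case we \emph{assume} it. It is then satisfied, for instance, if $\underline\eta>0$ and $\Omega\subset\R^3$ is not rotationally symmetric; see \cite[Section 2.3]{FF}.

\subsection{Existence of global in time weak solutions}

For existence we refer to \cite[Theorem 4.2]{CF}, \cite[Chapter 12]{FNo} and, in the slip case, \cite[Section 2.4]{FF}. In \cite{CF}, inequality \eqref{bal} is stated with $\sigma_0$ in place of $\sigma$. The two versions are equivalent. Indeed, apply the weaker one to $\vt_B-\phi$, where $\phi\in C^1_c(\Omega)$ and $0\le\phi<\vt_B$, and combine it with the entropy balance tested by $\psi\phi$. This gives \eqref{bal} with $\vt_B\sigma_0+\phi(\sigma-\sigma_0)$ in place of $\vt_B\sigma$. It remains to let $\phi\nearrow\vt_B$.

\section{Main results}\label{m}

Hypotheses \eqref{c1}--\eqref{c3} and \eqref{Korn} are in force from now on. We set
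\[
\cE(t)=\intO{E_\ep(\vr,\vt,\vu\,|\,\rb,\tb)(t)},\qquad\cE_0=\cE(0).
\]
Ill--prepared data have $\cE_0\lesssim1$. We impose no bound on $\cE_0$.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf Absorbing set uniform in the Mach number}]\label{T1}
There are constants $\ep_0,c,C>0$ such that every weak solution with $\ep\le\ep_0$ satisfies
\begin{equation}\label{m1}
\cE(t)\le C+C\cE_0\exp\Big(-c\big[t-C\ep\sqrt{\cE_0}\,\big]^+\Big)\qquad\mbox{for a.a.}\ t>0.
\end{equation}
In particular, $\cE(t)\le2C$ for a.a. $t\ge t_*:=C\ep\sqrt{\cE_0}+c^{-1}\log(1+\cE_0)$.
\end{Theorem}
\end{mdframed}

For example, the data may contain vacuum, temperature variations of order one and velocities of order $1/\ep$. Then $\cE_0\lesssim\ep^{-2}$, and the Boussinesq scaling is reached at a time $t_*\lesssim|\log\ep|$.

We extend the fluctuations \eqref{fl} by zero to $t<0$ and regard them as elements of
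\[
\cX=L^2_{\rm loc}\big(\R;L^{5/3}(\Omega)\times L^4(\Omega)\times L^4(\Omega;\R^3)\big).
\]
We fix a complete metric that generates the strong topology of this space.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf Singular limit on an infinite time interval}]\label{T2}
The attractor $\cA$ is compact in $\cX$, and the following holds.
\begin{enumerate}[(i)]
\item For any $\delta>0$ there are $\ep_\delta,T_\delta>0$ such that every weak solution with $\ep\le\ep_\delta$ satisfies
\[
{\rm dist}_{\cX}\big(X_\ep(t+\cdot),\cA\big)<\delta\qquad\mbox{for all}\ t\ge t_*+T_\delta.
\]
\item Take any sequence of weak solutions with $\ep_n\to0$ and entry times $t_{*,n}$, and let $T_n\to\infty$. There is a probability measure $\cM$ on $\cA$, invariant under time shifts, such that along a subsequence
\[
\frac1{T_n}\int_{t_{*,n}}^{t_{*,n}+T_n}\mathcal{F}\big(X_{\ep_n}(t+\cdot)\big)\dt\to\int_\cA\mathcal{F}\,\D\cM
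\]
for every bounded continuous $\mathcal{F}:\cX\to\R$.
\end{enumerate}
\end{Theorem}
\end{mdframed}

In the Rayleigh--B\'enard problem \eqref{RB}, we define the superadiabatic gradient and the Rayleigh number by
\[
\Gamma_s=\Gamma-\frac{\alpha g\tb}{c_p},\qquad\Ra=\frac{\rb^2c_p\,\alpha g\,\Gamma_s}{\mu_0\kappa_0}.
\]
The classical critical value, about $1708$ for optimal horizontal periods, is given by
\begin{equation}\label{Rac}
\Ra_c^{-1/2}=\max\left\{\frac{2\intO{ZU_3}}{\|\Grad\vU\|_2^2+\|\Grad Z\|_2^2}\ \Big|\ 0\ne(\vU,Z)\in W^{1,2}_0(\Omega;\R^4),\ \Div\vU=0\right\}.
\end{equation}
Let $\tE(t)=\intO{E_\ep(\vr,\vt,\vu\,|\,\tvr_\ep,\tvt_\ep)(t)}$ be the energy relative to the static solution. Weak solutions need not satisfy a local energy balance, so we measure the convective heat flux by $\tb$ times the convective entropy flux. For $\Gamma_s>0$, the Nusselt number is
\[
\Nus=1+\frac{\tb}{\ep\kappa_0\Gamma_s}\limsup_{T\to\infty}\frac1T\int_0^T\av{\vr su_3}\dt.
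\]

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf Compressible Rayleigh--B\'enard problem}]\label{T3}
Assume \eqref{RB}.
\begin{enumerate}[(i)]
\item If $\Ra<\Ra_c$, there are $\ep_0,c,C>0$ such that every weak solution with $\ep\le\ep_0$ satisfies
\[
\tE(t)\le C\tE(0)\exp\Big(-c\big[t-C\ep\,\tE(0)^{1/2}\big]^+\Big)\qquad\mbox{for a.a.}\ t>0.
\]
\item If $\Ra>\Ra_c$, there are $\ep_0,a_0,C>0$ and a smooth field $\bphi_1\in V$ with the following property. For $\ep\le\ep_0$ and $0<\delta<1/2$, every weak solution with the data $(\tvr_\ep,\tvt_\ep,\delta\bphi_1)$ satisfies $\tE(t)>a_0$ at some regular time $t\le C|\log\delta|$.
\item If $\Ra\ge16$, then
\[
\limsup_{\ep\to0}\ \sup\Nus\le\frac13\sqrt{\Ra},
\]
where the supremum is taken over all weak solutions with the given $\ep$.
\end{enumerate}
\end{Theorem}
\end{mdframed}

\begin{Remark}
Statements (i) and (ii) of Theorem \ref{T3} hold at a fixed positive Mach number, with no error term. The threshold $\ep_0$ depends on $\Ra$ and is not explicit, and they leave the case $\Ra=\Ra_c$ open. Theorem \ref{T2} does not assert that every element of $\cA$ is approached.
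\end{Remark}

\section{Uniform bounds}\label{e}

In this section and the next, the quantities \eqref{r0} refer to the constant state $(\rb,\tb)$, so that $H=\ep^2\cE$. We set
\[
\vv=\ep\vu,\qquad D=\|\vv\|_{1,2}^2+\intO{\kappa(\vt)|\Grad\log\vt|^2}.
\]
The symbol $I=[t_1,t_2)$ denotes an interval with regular endpoints and $|I|\le2$. We write
\[
\cD=\int_ID\dt,\qquad M=\sup\{H(t)\ |\ t\in[t_1,t_2]\ \mbox{regular}\}.
\]
By \eqref{c3}, \eqref{Korn}, the boundary condition \eqref{i4} and the Sobolev--Poincar\'e inequality,
\begin{equation}\label{e1}
\cD\lesssim\sigma(I\times\Omega),\qquad\|\vt-\tb\|_{1,2}^2+\|W\|_6^2\lesssim D+\ep^2.
\end{equation}
Since the mass is fixed, interpolation between $L^1$ and $L^{5/3}$ gives
\begin{equation}\label{e2}
\|\vr\|_{5/3}^{5/6}+\|\vr\|_{3/2}+\|\vr\|_{6/5}^2\lesssim(1+H)^{1/2}.
\end{equation}

\subsection{Energy estimates}

An \emph{extension} is a function $\Xi\in C^1(\overline\Omega)$ such that $\Xi=\fT_B$ on $\partial\Omega$ and $\|\Xi\|_\infty\le\|\fT_B\|_\infty$. By \eqref{r2}, we can fix $C_0$ so that
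\begin{equation}\label{e3}
F_\Xi:=H-\ep\intO{\big(\Xi\,\Sigma+G(\vr-\rb)\big)}+C_0\ep^2\approx H+\ep^2,
\end{equation}
\emph{uniformly in $\Xi$}. We take $\vt_B=\tb+\ep\Xi$ in \eqref{bal} and use the equation of continuity, tested by $G$ and by $\Xi$. The result is
\begin{equation}\label{e4}
\big[F_\Xi\big]_{t_1}^{t_2}+\int_{I\times\Omega}(\tb+\ep\Xi)\,\D\sigma\le\intI{\big(\ep\kappa(\vt)\Grad\log\vt-\Sigma\vv\big)\cdot\Grad\Xi}.
\end{equation}
As $\sqrt{\kappa}\lesssim1+W$, the heat flux term is at most $C_\Xi\,\ep\int_I(D^{1/2}+D)\dt$. Hence, for $\ep\le\ep_\Xi$,
\begin{equation}\label{e5}
\big[F_\Xi\big]_{t_1}^{t_2}+\frac\tb2\,\sigma(I\times\Omega)\le-\intI{\Sigma\,\vv\cdot\Grad\Xi}+C_\Xi\,\ep^2.
\end{equation}

We use two families of extensions. Let $d={\rm dist}(\cdot,\partial\Omega)$ and $\Omega_\ell=\{x\in\Omega\ |\ d(x)<\ell\}$. Fix $d_0>0$ such that $d\in C^3(\overline{\Omega_{d_0}})$. For both choices of $V$, the function $\vv\cdot\Grad d$ vanishes on the wall. The inequalities of Hardy and H\"older therefore give
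\[
\|d^{-1}\vv\cdot\Grad d\|_{L^2(\Omega_{d_0})}\lesssim D^{1/2},\qquad\|\vv\|_{L^2(\Omega_\ell)}\lesssim\ell^{1/3}D^{1/2}.
\]
For small $\delta>0$, let $\chi_\delta$ be Hopf's cut--off. It takes values in $[0,1]$, equals $1$ near $0$, vanishes on $[\delta^3,\infty)$, and satisfies $|\chi_\delta'(y)|\le\delta/y$. The extension $\Xi_\delta=\chi_\delta(d)\fT_B$ obeys
\begin{equation}\label{e6}
\|\vv\cdot\Grad\Xi_\delta\|_2\lesssim\delta\|\vv\|_{1,2}.
\end{equation}
Next, fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The extension $\Xi^\ell=\chi(d/\ell)\fT_B$ satisfies $\|\vv\cdot\Grad\Xi^\ell\|_6\lesssim\ell^{-1}D^{1/2}$. Hardy's inequality and interpolation yield
\begin{equation}\label{e7}
\|\vv\cdot\Grad\Xi^\ell\|_2\lesssim D^{1/2},\qquad\|\vv\cdot\Grad\Xi^\ell\|_{5/2}\lesssim\ell^{-3/10}D^{1/2}.
\end{equation}

By \eqref{r2}, \eqref{e1} and \eqref{e6},
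\begin{align}
\intO{|\Sigma\,\vv\cdot\Grad\Xi_\delta|}&\le C\delta(D+H+\ep^2)+C_\delta\int_{\{\vr>2\rb\}}\vr|\vv|\dx\nonumber\\
&\le C\delta(D+H+\ep^2)+C_\delta\min\{H,\,H^{3/5}D^{1/2}\}.\label{e8}
\end{align}
The two bounds in the minimum come from $2\vr|\vv|\le\vr+\vr|\vv|^2$ and from H\"older's inequality. We insert the first one in \eqref{e5}, with one fixed small $\delta$. Gr\"onwall's lemma gives the following short--time bound.

\begin{Lemma}\label{L1}
For small $\ep$ we have $M+\cD+\sigma(I\times\Omega)\lesssim H(t_1)+\ep^2$.
\end{Lemma}

\subsection{Pressure estimates}

We now show that the dissipation controls the energy, including its density part.

\begin{Lemma}\label{L2}
For any $\delta\in(0,1)$ and $\ep\le\ep_\delta$,
\[
\int_IH\dt\le\delta M+C_\delta(1+M)^{1/2}(\cD+\ep^2).
\]
\end{Lemma}

\begin{proof}
The terms $\vr|\vv|^2$ and $h_2$ in \eqref{r1} are handled by \eqref{r2}, \eqref{e1} and \eqref{e2}. It remains to estimate $h_1$.

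{\bf Step 1: a pointwise inequality.} Let $b_1$ be smooth, concave and non--decreasing, with $b_1(y)=y$ for $y\le1$ and $b_1$ constant for $y\ge2$. For $K\ge K_0$, where $K_0\ge1+4\rb$ is a large constant, we set
\[
b(\vr)=Kb_1(\vr/K),\qquad f=b(\vr)-\rb,\qquad\cP=(p-\pb)f-2\pb\,(\vr-b(\vr)).
\]
We claim that, uniformly in $K$,
\begin{equation}\label{p1}
\cP+Ch_2\gtrsim h_1+K\vr^{5/3}{\bf1}_{\{\vr>K\}}.
\end{equation}
If $\vr>K_0$, then $f\ge\frac12\min\{\vr,K\}$ and $p-\pb\ge\frac12p_\infty\vr^{5/3}$. Hence $\cP\gtrsim\vr^{5/3}\min\{\vr,K\}$, provided $K_0$ is large. If $\vr\le K_0$, then $\cP=(p-\pb)(\vr-\rb)$. In this range $\partial_\vr p(\vr,\tb)\ge c$ and $|p(\vr,\vt)-p(\vr,\tb)|\lesssim|\vt-\tb|+|\vt-\tb|^4$, so \eqref{p1} follows from Young's inequality.

Since $-\av{f}=\av{\vr-b(\vr)}\ge0$ and $p\ge0$, we also have
\begin{equation}\label{p2}
\intO{\cP}\le\intO{(p-\pb)(f-\av{f})}.
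\end{equation}

{\bf Step 2: the test function.} Let $\cB$ be the Bogovskii operator; see \cite[Chapter III]{Gal} and \cite[Theorem 11.17]{FN}. It is a right inverse of $\Div$ on functions of zero mean, and it preserves the class $C_c^\infty$. For $1<q<\infty$ it maps $L^q$ to $W^{1,q}_0$, and $\|\cB[\Div{\bf w}]\|_q\le C_q\|{\bf w}\|_q$ whenever $\Div{\bf w}\in L^2$ and ${\bf w}\cdot{\bf n}|_{\partial\Omega}=0$.

Put $\bphi=\cB[f-\av{f}]$. The renormalized equation of continuity gives
\begin{equation}\label{p3}
\ep\partial_t\bphi=-\cB\big[\Div(b(\vr)\vv)\big]+\cB[j-\av{j}],\qquad j=\big(b(\vr)-\vr b'(\vr)\big)\Div\vv.
\end{equation}
Testing the momentum equation by $\ep^2\bphi$ and using \eqref{p2}, we get
\begin{equation}\label{p4}
\intI{\cP}\le J_0+J_1+J_2+J_3+J_4,
\end{equation}
where
\begin{gather*}
J_0=-\ep\intI{\vr\Grad G\cdot\bphi},\qquad J_1=\ep\Big[\intO{\vr\vv\cdot\bphi}\Big]_{t_1}^{t_2},\qquad J_2=-\intI{\vr\vv\cdot\ep\partial_t\bphi},\\
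J_3=-\intI{\vr\vv\otimes\vv:\Grad\bphi},\qquad J_4=\ep\intI{\bS(\vt,\Ds\vv):\Grad\bphi}.
\end{gather*}
As usual, \eqref{p3} and \eqref{p4} are justified by mollifying the bounded function $f$ in time and then approximating it boundedly by functions in $C^\infty_c(\Omega)$.

We have $\|f\|_1\lesssim1$ and $|f|\le\min\{2K,|\vr-\rb|\}$. Together with \eqref{p3}, this gives
\[
\|f\|_2\lesssim K^{1/6}M^{1/2},\qquad\|f\|_{15}\lesssim K^{14/15},\qquad\|\ep\partial_t\bphi\|_6\lesssim KD^{1/2}.
\]
By H\"older's inequality and \eqref{e2},
\begin{equation}\label{p5}
\begin{gathered}
|J_0|\lesssim\ep(1+M)^{1/4}K^{1/6}M^{1/2},\qquad|J_1|\lesssim\ep(1+M)^{1/4}K^{1/6}M,\\
|J_2|\lesssim K(1+M)^{1/2}\cD,\qquad|J_3|\lesssim(1+M)^{3/5}\sup_I\|f\|_{15}\,\cD,\\
|J_4|\lesssim\ep\int_ID^{1/2}\big(\|f\|_2+\|\vt-\tb\|_4\|f\|_4\big)\dt\lesssim\ep K(M+\cD+\ep^2).
\end{gathered}
\end{equation}

{\bf Step 3: the level of truncation.} We choose $K=K_0+(\delta M)^{3/2}$. Then $1+M\le C_\delta K^{2/3}$, and in particular $(1+M)^{3/5}K^{-1/15}\le C_\delta(1+M)^{1/2}$. Consequently,
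\[
\frac1K\intI{(\cP+Ch_2)}\le C_\delta\Big(\ep M^{1/2}+\ep M+(1+M)^{1/2}(\cD+\ep^2)\Big).
\]
If $\delta M\le1$, then $K\approx1$, and by \eqref{p1} the left--hand side controls $\intI{h_1}$. If $\delta M>1$, it controls the integral of $h_1$ over $\{\vr>K\}$, while conservation of mass gives
\[
\int_{\{\vr\le K\}}h_1\dx\lesssim K^{2/3}\lesssim\delta M.
\]
Young's inequality now yields the claim with $C\delta$ in place of $\delta$, which is sufficient.
\end{proof}

\subsection{Density near the wall}

Test functions built from the distance function are a known tool for pressure estimates at a fixed Mach number, see e.g. \cite{Kuk}. Here the sign of the convective term provides a bound that is linear in the width of the layer and uniform in $\ep$.

\begin{Lemma}\label{L3}
If $M+\cD\le y$ and $\ep\le\ell\le d_0/2$, then
\[
\int_I\int_{\Omega_\ell}\vr^{5/3}\dx\dt\le C_y\,\ell.
\]
\end{Lemma}

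\begin{proof}
The field $\bphi=\tanh(d/\ell)\chi(d/d_0)\Grad d$ is bounded and vanishes on the wall. Moreover,
\[
\Grad\bphi=\frac{\chi(d/d_0)}{\ell\cosh^2(d/\ell)}\,\Grad d\otimes\Grad d+O(1)
\]
uniformly in $\ell$. Testing the momentum equation by $\ep^2\bphi$, we obtain
\[
\frac1\ell\int_I\int_{\Omega_\ell}\big(p+\vr|\vv\cdot\Grad d|^2\big)\dx\dt\lesssim\ep+\ep\sup_{[t_1,t_2]}\|\vr\vv\|_1+\intI{\Big(p+\vr|\vv|^2+\frac\ep\ell|\bS(\vt,\Ds\vv)|\Big)}.
\]
The right--hand side is at most $C_y$, and $p\ge p_\infty\vr^{5/3}$.
\end{proof}

\subsection{Decay of the energy}

Set $\Phi(y)=\min\{y,\sqrt y\}$.

\begin{Proposition}\label{P1}
There is $\delta>0$ such that $F=F_{\Xi_\delta}$ satisfies, for small $\ep$ and $1\le|I|\le2$,
\begin{equation}\label{d1}
F(t_2)\le F(t_1)-c\,\Phi(F(t_1))+C\ep^2.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\delta$ be small, to be fixed at the end. Constants without a subscript do not depend on it. Put $Y=H(t_1)+\ep^2\approx F(t_1)$. By Lemma \ref{L1}, $M+\cD\lesssim Y$.

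We may assume $F(t_2)>F(t_1)/2$, as otherwise \eqref{d1} is clear. Lemma \ref{L1}, applied on $[t,t_2)$, then gives $Y\lesssim H(t)+\ep^2$ for a.a. $t\in I$. We integrate over $I$ and apply Lemma \ref{L2} with a fixed small parameter. This yields
\begin{equation}\label{d2}
\Phi(Y)\lesssim\cD+\ep^2.
\end{equation}
It is therefore enough to show that, for $\ep\le\ep_\delta$,
\begin{equation}\label{d3}
\big[F\big]_{t_1}^{t_2}+c\,\cD\le C\delta\big(\cD+\Phi(Y)\big)+C_\delta\ep^2.
\end{equation}
Indeed, \eqref{d2} and \eqref{d3} imply \eqref{d1} once $\delta$ is small. We distinguish three cases, separated by thresholds $y_0\le1\le y_1$ that depend on $\delta$ but not on $\ep$.

{\bf Small energies.} By \eqref{e8}, the integral on the right--hand side of \eqref{e5} is bounded by
\[
C\delta(\cD+Y)+C_\delta Y^{3/5}\cD^{1/2}\le\big(C\delta+C_\delta Y^{1/10}\big)(\cD+Y).
\]
Hence \eqref{d3} holds for $Y\le y_0$, if $y_0$ is small enough.

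{\bf Large energies.} The equation of continuity gives
\[
\intI{\Sigma\,\vv\cdot\Grad\Xi_\delta}=\intI{\vr s\,\vv\cdot\Grad\Xi_\delta}-\ep\overline s\Big[\intO{\vr\,\Xi_\delta}\Big]_{t_1}^{t_2},
\]
and the last term is $O(\ep)$. By \eqref{c4}, $\vr s|\Grad\Xi_\delta|\le\delta\vr+C_\delta(1+\vt^3)$. Moreover, $\|\vr\|_{6/5}\lesssim Y^{1/4}$ for $Y\ge1$, and $\|1+\vt^3\|_{6/5}\lesssim(1+D)^{3/\beta}$ by \eqref{e1}. Since $3/\beta<1/2$, we get
\[
\Big|\intI{\Sigma\,\vv\cdot\Grad\Xi_\delta}\Big|\le C\ep+\int_I\Big(C\delta Y^{1/4}+C_\delta(1+D)^{3/\beta}\Big)D^{1/2}\dt\le C\delta\big(\cD+\sqrt Y\big)+C_\delta.
\]
Hence \eqref{d3} holds for $Y\ge y_1$, if $y_1$ is large enough.

{\bf Intermediate energies.} Let $y_0\le Y\le y_1$, so that $M+\cD\le C_\delta$. We apply \eqref{e5} to the other extension $\Xi^\ell$. At the times $t_1$ and $t_2$ we have $|F-F_{\Xi^\ell}|\le C_\delta\ep$. From $|\Sigma|\lesssim1+W+\vr$ and \eqref{e7},
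\[
\intO{|\Sigma\,\vv\cdot\Grad\Xi^\ell|}\lesssim\Big(\ell^{1/3}(1+\|W\|_6)+\ell^{-3/10}\|\vr\|_{L^{5/3}(\Omega_\ell)}\Big)D^{1/2}.
\]
By Lemma \ref{L3},
\[
\int_I\|\vr\|^2_{L^{5/3}(\Omega_\ell)}\dt\le\sup_I\|\vr\|_{5/3}^{1/3}\int_I\int_{\Omega_\ell}\vr^{5/3}\dx\dt\le C_\delta\,\ell.
\]
Altogether, for $\ep\le\ep_\ell$,
\[
\big[F\big]_{t_1}^{t_2}+c\,\cD\le C_\delta(\ell^{1/5}+\ep)+C_\ell\,\ep^2.
\]
We choose first $\ell$, and then $\ep_\delta$, so small that the right--hand side is at most $\delta y_0\le\delta\Phi(Y)$. This proves \eqref{d3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take regular times $0=\tau_0<\tau_1<\dots$ with gaps in $[1,2]$, and put $F_n=F(\tau_n)$. Let $C_1$ be large. Whenever $F_n\ge C_1\ep^2$, inequality \eqref{d1} gives $F_{n+1}\le F_n-\frac c2\Phi(F_n)$. Thus $\sqrt{F_n}$ decreases by at least $c/4$ at each step while $F_n\ge1$. Afterwards $F_n$ decreases geometrically until it falls below $C_1\ep^2$. From then on, $F_n\le(C_1+C)\ep^2$. Since $F_0\approx\ep^2(1+\cE_0)$, and Lemma \ref{L1} covers the intermediate times, we obtain \eqref{m1}.
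\end{proof}

The same proof applies with any regular time in place of $t=0$.

\section{Strong convergence towards the target system}\label{w}

\begin{Proposition}\label{P2}
Consider a sequence of weak solutions with $\ep\to0$. Suppose that, after a time shift, they are defined and satisfy $\cE\lesssim1$ on $(-T_\ep,\infty)$, where $T_\ep\to\infty$. Then, along a subsequence, $X_\ep$ converges in $\cX$ to some $(\fR,\fT,\vU)\in\cA$, and
\begin{equation}\label{w0}
E_\ep(\vr,\vt,\vu\,|\,\rb,\tb)\to\frac\rb2|\vU|^2+\frac{p_\vr}{2\rb}\fR^2+\frac{\rb c_v}{2\tb}\fT^2\qquad\mbox{in}\ L^1_{\rm loc}(\R\times\overline\Omega).
\end{equation}
\end{Proposition}

The proof occupies this section. By a diagonal argument, it is enough to work on one interval $I$ whose endpoints are regular for the whole sequence. We abbreviate $L^q(I;L^r(\Omega))$ to $L^qL^r$ and pass to subsequences without comment.

\subsection{Weak limits and slow variables}

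Set $\fS_\ep=\Sigma/\ep$ and $\pi_\ep=p_\vr r_\ep+p_\vt\fT_\ep-\rb G$. By \eqref{r1}, \eqref{r2} and Lemma \ref{L1}, we have $\sigma(I\times\Omega)\lesssim\ep^2$, and the following families are bounded:
\begin{equation}\label{w1}
\begin{gathered}
r_\ep,\ \pi_\ep\ \mbox{in}\ L^\infty L^{5/3},\qquad\fS_\ep\ \mbox{in}\ L^\infty L^{4/3},\qquad\fT_\ep,\ \sqrt\vr\,\vu\ \mbox{in}\ L^\infty L^2,\\
\vr\vu\ \mbox{in}\ L^\infty L^{5/4},\qquad\fT_\ep,\ \vu\ \mbox{in}\ L^2W^{1,2},\qquad\bS(\vt,\Ds\vu)\ \mbox{in}\ L^2L^1.
\end{gathered}
\end{equation}
The bounds do not depend on $I$. Let $\fR,\fT,\vU,\fS$ be the weak limits of $r_\ep,\fT_\ep,\vu,\fS_\ep$.

Gibbs' equation gives $\partial_\vr s=-\vr^{-2}\partial_\vt p$ and $\partial_\vt s=\vt^{-1}\partial_\vt e$. By Taylor's formula,
\begin{equation}\label{w2}
\frac{p-\pb}\ep=\pi_\ep+\rb G+O(\ep),\qquad\fS_\ep=\frac{\rb c_v}\tb\fT_\ep-\frac{p_\vt}\rb r_\ep+O(\ep)\qquad\mbox{in}\ L^\infty L^1.
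\end{equation}
With $c_s^2=p_\vr c_p/c_v$, it follows that
\begin{equation}\label{w3}
\pi_\ep+\rb G=c_s^2r_\ep+\frac{\tb p_\vt}{\rb c_v}\fS_\ep+O(\ep),\qquad\rb c_p\fT_\ep=\tb\fS_\ep+\tb\alpha(\pi_\ep+\rb G)+O(\ep).
\end{equation}
Furthermore, $|\kappa(\vt)-\kappa_0\vt/\tb|\lesssim\sqrt{\kappa(\vt)}\,W$, so that
\begin{equation}\label{w4}
\frac1\ep\kappa(\vt)\Grad\log\vt=\frac{\kappa_0}\tb\Grad\fT_\ep+O(\ep)\qquad\mbox{in}\ L^1L^1.
\end{equation}
The entropy balance therefore reads
\begin{equation}\label{w5}
\Big[\intO{\fS_\ep\phi}\Big]_t^{t'}=\int_t^{t'}\intO{\Big(\fS_\ep\vu-\frac{\kappa_0}\tb\Grad\fT_\ep\Big)\cdot\Grad\phi}\,\D\tau+O(\ep)\|\phi\|_{C^1},\qquad\phi\in C^1_c(\Omega).
\end{equation}
By the Arzel\`a--Ascoli argument and density, for every $\phi\in L^4(\Omega)$,
\begin{equation}\label{w6}
\intO{\fS_\ep\phi}\ \mbox{ converges, locally uniformly in time, to a continuous function.}
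\end{equation}
The momentum equation gives the same property for $\intO{\vr\vu\cdot\bphi}$, if $\bphi\in C^1_c(\Omega;\R^3)$ is solenoidal.

\subsection{Acoustic waves}

Damping of sound by a boundary layer was proved by Desjardins, Grenier, Lions and Masmoudi \cite{DGLM} for isentropic flows under a geometric condition. See \cite[Chapter 7]{FN} for the NSF system, and Jiang and Masmoudi \cite{JM} for the Boltzmann equation. We need only a qualitative statement, which we prove without constructing the layer. A persistent acoustic mode would carry a temperature oscillation that does not vanish on the wall, and this is incompatible with the bound on $\fT_\ep-\fT_B$ in $L^2W^{1,2}_0$.

Let $w_k\in C^2(\overline\Omega)$, $k\ge0$, be a real orthonormal basis of Neumann eigenfunctions, with $-c_s^2\Del w_k=\omega_k^2w_k$ and $0=\omega_0<\omega_1\le\dots$. For $k\ge1$, we consider the bounded functions
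\[
z_k(t)=\intO{\pi_\ep w_k}+{\rm i}\,\frac{c_s^2}{\omega_k}\intO{\vr\vu\cdot\Grad w_k}.
\]

\begin{Lemma}\label{L4}
For every $k\ge1$ we have $z_k\to0$ in $L^2(I)$ as $\ep\to0$.
\end{Lemma}

\begin{proof}
Fix $L>0$. We first show that
\begin{equation}\label{a1}
z_k(t+\ep\tau)=e^{-{\rm i}\omega_k\tau}z_k(t)+o(1)\qquad\mbox{uniformly for a.a.}\ t\in I,\ \tau\in(0,L).
\end{equation}
The equation of continuity, \eqref{w3} and \eqref{w6} give
\[
\Big[\intO{\pi_\ep w_k}\Big]_t^{t+\ep\tau}=c_s^2\int_0^\tau\intO{(\vr\vu)(t+\ep\tau')\cdot\Grad w_k}\,\D\tau'+o(1).
\]
For fixed $\bphi\in C^1_c(\Omega;\R^3)$, the momentum equation, \eqref{w1} and \eqref{w2} give
\[
\Big[\intO{\vr\vu\cdot\bphi}\Big]_t^{t+\ep\tau}=\int_0^\tau\intO{\pi_\ep(t+\ep\tau')\Div\bphi}\,\D\tau'+O(\sqrt\ep).
\]
Take $\bphi=(1-\chi(d/\ell))\Grad w_k$. Since $|\Grad d\cdot\Grad w_k|\le C_kd$, both $\bphi-\Grad w_k$ and its divergence are bounded uniformly in $\ell$ and vanish outside $\Omega_\ell$. By \eqref{w1}, the last identity therefore holds also for $\bphi=\Grad w_k$, with an error $o(1)$. Thus
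\[
z_k(t+\ep\tau)=z_k(t)-{\rm i}\omega_k\int_0^\tau z_k(t+\ep\tau')\,\D\tau'+o(1),
\]
and \eqref{a1} follows from Gr\"onwall's lemma.

Now fix a positive eigenfrequency $\omega$, and set
\[
\mathcal{Y}(t)=\frac1L\int_0^Le^{{\rm i}\omega\tau}\big(\fT_\ep(t+\ep\tau)-\fT_B\big)\,\D\tau,\qquad\mathcal{W}(t)=\frac{\tb\alpha}{2\rb c_p}\sum_{\omega_k=\omega}z_k(t)w_k.
\]
The function $\mathcal{Y}$ is bounded in $L^2W^{1,2}_0$, uniformly for $\ep L\le1$. We compute its Fourier coefficients from the second relation in \eqref{w3}. By \eqref{w6}, the contributions of $\fS_\ep$, $G$ and $\fT_B$ are $O(1/L)+o(1)$. The contribution of $\pi_\ep$ is given by \eqref{a1} if $k\ge1$. For $k=0$ we use instead $\rb c_v\av{\fT_\ep}=\tb\av{\fS_\ep}+O(\ep)$. We obtain
\[
\limsup_{\ep\to0}\Big\|\intO{(\mathcal{Y}-\mathcal{W})w_k}\Big\|_{L^\infty(I)}\le\frac{C_{k,\omega}}L\qquad\mbox{for all}\ k\ge0.
\]
The bound in $L^2W^{1,2}$ controls the tail of the Fourier series, so
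\begin{equation}\label{a2}
\lim_{L\to\infty}\limsup_{\ep\to0}\|\mathcal{Y}-\mathcal{W}\|_{L^2L^2}=0.
\end{equation}

A Neumann eigenfunction with zero trace vanishes identically, because its extension by zero solves the Helmholtz equation and is analytic. Hence the $L^2(\partial\Omega)$ norm is a norm on each eigenspace. As $\mathcal{Y}$ vanishes on the wall, the trace inequality gives
\[
\|\mathcal{W}\|_2^2\le C_\omega\|\mathcal{W}-\mathcal{Y}\|^2_{L^2(\partial\Omega)}\le C_\omega\|\mathcal{W}-\mathcal{Y}\|_2\|\mathcal{W}-\mathcal{Y}\|_{1,2}.
\]
We integrate over $I$ and use \eqref{a2}. Since $\mathcal{W}$ does not depend on $L$, it tends to zero in $L^2L^2$.
\end{proof}

By Lemma \ref{L4}, the weak limit of $\pi_\ep$ is independent of $x$. Together with $\av{\fR}=0$ and \eqref{w2}, this gives \eqref{OB3} and
\begin{equation}\label{w7}
\fS=\frac{\rb c_p}\tb\Lambda\fT-\rb\alpha G.
\end{equation}
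Moreover, each coefficient $\intO{\fT_\ep w_k}$ converges in $L^2(I)$. Since $(\vr-\rb)\vu\to0$ in $L^2L^1$, the same holds for $\intO{\vu\cdot\bphi}$ if $\bphi=\Grad w_k$, in which case the limit is zero, or if $\bphi\in C^1_c$ is solenoidal. These fields span a dense subspace of $L^2(\Omega;\R^3)$. By the bounds in $L^2W^{1,2}$ and Rellich's theorem,
\begin{equation}\label{w8}
\fT_\ep\to\fT,\qquad\vu\to\vU\qquad\mbox{in}\ L^2L^5,\qquad\Div\vU=0.
\end{equation}
As $\vr\to\rb$ in $L^\infty L^{5/3}$, we also get $\vr\vu\otimes\vu\to\rb\vU\otimes\vU$ in $L^1L^1$. We can now pass to the limit in \eqref{w5}, and in the momentum equation with solenoidal test functions. In view of \eqref{OB3} and \eqref{w7}, the result is \eqref{OB1}, \eqref{OB2}.

\subsection{Convergence of the energy}

We return to \eqref{p4} with $K=K_0$. Now $M+\cD\lesssim\ep^2$, and $f\to0$ in $L^\infty L^q$ for all finite $q$. By \eqref{p5}, the terms $J_1,J_3,J_4$ are $o(\ep^2)$.

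The same is true of $J_2=-\ep^2\intI{\vr\vu\cdot\partial_t\bphi}$. Indeed, \eqref{p3} can be written as
\[
\partial_t\bphi=-\cB\big[\Div(b(\vr)\vu-\rb\vU)\big]+\ep^{-1}\cB[j-\av{j}].
\]
The first term tends to zero in $L^2L^5$ by \eqref{w8}. The function $j/\ep$ is bounded in $L^2L^2$ and supported in $\{\vr>K_0\}$, a set whose time slices have measure $O(\ep^2)$. Hence $j/\ep\to0$ in $L^2L^{15/8}$, and the second term also tends to zero in $L^2L^5$.

Finally, $f/\ep$ is bounded in $L^\infty L^2$ and converges weakly to $\fR$. Therefore $\ep^{-2}J_0\to\intI{\rb G\fR}$. Using \eqref{OB3}, we arrive at
\begin{equation}\label{w9}
\limsup_{\ep\to0}\frac1{\ep^2}\intI{\cP}\le\intI{(p_\vr\fR+p_\vt\fT)\fR}.
\end{equation}

Consider the residual set $R_\ep=\{|\vr-\rb|+|\vt-\tb|>\sqrt\ep\}$. Its time slices have measure $O(\ep)$, so \eqref{r2} and \eqref{e1} give $\ep^{-2}\iint_{R_\ep}h_2\lesssim\ep^{2/3}$. On $R_\ep$ we use \eqref{p1}. On its complement,
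\[
\ep^{-2}\cP=(p_\vr r_\ep+p_\vt\fT_\ep)r_\ep+O(\sqrt\ep)(r_\ep^2+\fT_\ep^2).
\]
Since $r_\ep{\bf1}_{R_\ep^c}\to\fR$ weakly in $L^2L^2$ and $\fT_\ep$ converges strongly, \eqref{w9} implies
\[
\limsup_{\ep\to0}\Big(p_\vr\iint_{R_\ep^c}r_\ep^2+\frac c{\ep^2}\iint_{R_\ep}h_1\Big)\le p_\vr\intI{\fR^2}.
\]
By weak lower semicontinuity, $r_\ep{\bf1}_{R_\ep^c}\to\fR$ strongly in $L^2L^2$, and $\ep^{-2}\iint_{R_\ep}h_1\to0$. It follows that $r_\ep\to\fR$ in $L^2L^{5/3}$. A Taylor expansion of $E_\ep$ on $R_\ep^c$ gives \eqref{w0}.

\subsection{Energy inequality for the limit}

It remains to prove \eqref{OB4}. We obtain it by subtracting the following identity from the limit of \eqref{e4}. For bounded temperatures, the identity appears in \cite[Section 2.1]{FRS}.

\begin{Lemma}\label{L5}
Let $\fT$ and a solenoidal $\vU$ have the regularity required in the definition of $\cA$, and let \eqref{OB2} hold. Let $\Xi$ be a Lipschitz function of $x$ equal to $\fT_B$ on $\partial\Omega$, and set $Z=\fT-\Xi$. Then, in distributions on $\R$,
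\begin{equation}\label{th}
\frac{\rb c_p}2\ddt\intO{Z\Lambda Z}+\kappa_0\intO{\Grad\fT\cdot\Grad Z}=-\rb\intO{Z\,\vU\cdot\Grad(c_p\Xi-\tb\alpha G)}.
\end{equation}
\end{Lemma}

\begin{proof}
Take $k>{\rm ess\,sup}_t|\av{Z}|$. Let $\mathcal{T}_k$ be the truncation at the levels $\pm k$, and let $\widehat{\mathcal{T}}_k$ be its primitive vanishing at $0$. We mollify \eqref{OB2} in time and denote the mollified $Z$ by $Z^h$. The function $\mathcal{T}_k(\Lambda Z^h)+\lambda\av{Z^h}$ is bounded and belongs to $W^{1,2}_0(\Omega)$, so it is an admissible test function. The term with the time derivative becomes
\[
\rb c_p\ddt\intO{\Big(\widehat{\mathcal{T}}_k(\Lambda Z^h)+\frac{\lambda(1-\lambda)}2\av{Z^h}^2\Big)}.
\]
As $\vU\cdot\Grad Z\in L^1_{\rm loc}(\R;L^1(\Omega))$, we may let $h\to0$. The contribution of $\vU\cdot\Grad Z$ then vanishes, being the integral of $\vU$ against a gradient. Letting $k\to\infty$, we obtain \eqref{th}.
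\end{proof}

By \eqref{w0}, \eqref{OB3}, \eqref{w7} and the relation $\rb\alpha^2p_\vr=\rb(c_p-c_v)/\tb$,
\[
\ep^{-2}F_\Xi\to\intO{\Big(\frac\rb2|\vU|^2+\frac{\rb c_p}{2\tb}Z\Lambda Z\Big)}+{\rm const}\qquad\mbox{in}\ L^1_{\rm loc}(\R).
\]
We divide \eqref{e4} by $\ep^2$ and pass to the limit. On the right we use \eqref{w4}, \eqref{w7} and \eqref{w8}. On the left we use $\sigma\ge\sigma_0$, the convergence $\vt\to\tb$ in measure, and weak lower semicontinuity. This gives
\begin{align}
&\ddt\intO{\Big(\frac\rb2|\vU|^2+\frac{\rb c_p}{2\tb}Z\Lambda Z\Big)}+\intO{\Big(\bS(\tb,\Ds\vU):\Ds\vU+\frac{\kappa_0}\tb\Grad\fT\cdot\Grad Z\Big)}\nonumber\\
&\qquad\le-\rb\intO{\Big(\frac{c_p}\tb Z\,\vU\cdot\Grad\Xi+\alpha\,\Xi\,\vU\cdot\Grad G\Big)}.\label{tot}
\end{align}
By Lemma \ref{L5}, this inequality is equivalent to \eqref{OB4}. Proposition \ref{P2} is proved.

\section{Attractor and heat transport}\label{A}

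\subsection{Proof of Theorem \ref{T2}}

Every element of $\cA$ satisfies \eqref{tot}. We take $\Xi=\Xi_\delta$ with $\delta$ small and use \eqref{e6}. The energy $\mathcal{K}\approx\|\vU\|_2^2+\|Z\|_2^2$ appearing in \eqref{tot} then obeys
\[
\mathcal{K}'+c\big(\|\vU\|_{1,2}^2+\|Z\|_{1,2}^2\big)\le C.
\]
Since $\mathcal{K}$ is bounded on $\R$, it follows that $\mathcal{K}\lesssim1$ uniformly on $\cA$. We also get uniform bounds in $L^2_{\rm loc}(\R;W^{1,2})$. By the Aubin--Lions lemma, applied to $\vU$ and $\Lambda\fT$, the set $\cA$ is precompact in $\cX$. It is closed, because \eqref{OB1}--\eqref{OB4} are stable under this convergence.

If (i) failed, we could find solutions with $\ep_n\to0$ and times $t_n$ such that $t_n-t_{*,n}\to\infty$, while $X_{\ep_n}(t_n+\cdot)$ stays away from $\cA$. This contradicts Theorem \ref{T1} and Proposition \ref{P2}.

To prove (ii), we use the Krylov--Bogolyubov argument; see \cite{Wan} for its use in another singular limit of convection. Let $\cM_n$ be the law of $X_{\ep_n}(t+\cdot)$, with $t$ uniformly distributed in $(t_{*,n},t_{*,n}+T_n)$. By (i),
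\[
\cM_n\{{\rm dist}_\cX(\cdot,\cA)\ge\delta\}\le T_\delta/T_n\qquad\mbox{for large}\ n.
\]
The images of $\cM_n$ under a Borel nearest point projection onto the compact set $\cA$ have a weakly convergent subsequence. The above bound shows that $\cM_n$ has the same limit $\cM$. A time shift by $\tau$ changes $\int\mathcal{F}\,\D\cM_n$ by at most $2|\tau|\sup|\mathcal{F}|/T_n$, so $\cM$ is invariant. \qed

\subsection{Proof of Theorem \ref{T3}(iii)}

Take any sequence of weak solutions with $\ep_n\to0$. Since $\av{\vr u_3}$ is the time derivative of the bounded function $\av{\vr x_3}$, we may replace $\vr s/\ep$ by $\fS_\ep$ in the definition of $\Nus$. Choose $T_n\to\infty$ so that averaging over $(t_{*,n},t_{*,n}+T_n)$ gives the Nusselt number $\Nus_n$ up to an error $1/n$.

For $t>t_{*,n}$, the error in the expansion \eqref{w2} of $\fS_\ep$ is $O(\ep)$ in $L^1$ and bounded in $L^{4/3}$. It therefore tends to zero in $L^{6/5}$, uniformly in time. The functional
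\[
X_\ep\mapsto\int_0^1\Big\langle\Big(\frac{\rb c_v}\tb\fT_\ep-\frac{p_\vt}\rb r_\ep\Big)u_3\Big\rangle\dt
\]
is continuous on $\cX$. It is uniformly bounded on the trajectories in question, so Theorem \ref{T2}(ii) applies to it.

We write $\Av{f}=\int_\cA\int_0^1\av{f}\dt\,\D\cM$, and define ${\bf w}$ and $\theta$ by
\[
{\bf w}=\frac{\rb c_p}{\kappa_0}\vU,\qquad\fT=(\Gamma-\Gamma_s)(1-x_3)+\Gamma_s\theta.
\]
The horizontal mean of $U_3$ vanishes. Hence \eqref{w7} gives, along a subsequence,
\[
\Nus_n\to N:=1+\Av{\theta w_3}.
\]

The rest is the background method of \cite{DC}. Time derivatives of bounded quantities have zero mean, since $\cM$ is invariant. Let $\theta_b(x_3)$ be Lipschitz, with $\theta_b(0)=1$ and $\theta_b(1)=0$, and set $\zeta=\theta-\theta_b$. Then \eqref{OB4} and \eqref{th} give
\[
\Av{|\Grad{\bf w}|^2}\le\Ra\,(N-1),\qquad\Av{\Grad\theta\cdot\Grad\zeta}=-\Av{\zeta w_3\theta_b'}.
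\]
The choice $\theta_b=1-x_3$ shows that $N=\Av{|\Grad\theta|^2}$. For general $\theta_b$ we deduce
\[
N=\int_0^1|\theta_b'|^2\,\D x_3-\Av{|\Grad\zeta|^2}-2\Av{\zeta w_3\theta_b'}.
\]
Let $\theta_b'=-1/(2\ell)$ within the distance $\ell\le1/2$ of the walls, and $\theta_b'=0$ elsewhere. As $\zeta$ and $w_3$ vanish on the walls,
\[
2|\Av{\zeta w_3\theta_b'}|\le\frac\ell2\Av{|\Grad\zeta|^2}^{1/2}\Av{|\Grad{\bf w}|^2}^{1/2}\le\Av{|\Grad\zeta|^2}+\frac{\ell^2}{16}\Ra\,N.
\]
With $\ell=2/\sqrt\Ra$, we get $N\le\frac14\sqrt\Ra+\frac14N$, which is the desired bound. \qed

\section{Onset of convection}\label{O}

We assume \eqref{RB}. \emph{From now on, the quantities \eqref{r0} refer to the static solution} $(\tvr,\tvt)$ of Section \ref{S}, so that $H=\ep^2\tE$. Accordingly, we redefine
\[
D=\|\vv\|_{1,2}^2+\intO{\kappa(\vt)|\Grad\xi|^2},\qquad\xi=\log(\vt/\tvt),
\]
and we keep the notation $M$, $\cD$. By \eqref{r1} and \eqref{S2}, $1+\tE\approx1+\cE$. Since $\xi$ vanishes on the walls, the Sobolev--Poincar\'e inequality for $\xi$ and $e^{\beta\xi/2}-1$ gives the first of the bounds
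\begin{equation}\label{o1}
\|\xi\|_6^2+\|W\|_6^2\lesssim D,\qquad|\kappa(\vt)-\kappa(\tvt)|\lesssim\sqrt{\kappa(\vt)}\,W.
\end{equation}
The second follows from \eqref{c3}. In contrast with \eqref{e1}, there is no term $\ep^2$.

\subsection{Decay up to a compact term}

\begin{Lemma}\label{L6}
There is $\nu>0$ with the following property. If $\ep$ is small and $H(t_1)\le\ep^2$, then for all regular $t\ge t_1$
\begin{gather}
H(t)+\int_{t_1}^tD\,\D\tau+(\sigma-\sigma_0)([t_1,t)\times\Omega)\lesssim e^{C(t-t_1)}H(t_1),\label{o2}\\
H(t)\lesssim e^{-\nu(t-t_1)}H(t_1)+\int_{t_1}^te^{-\nu(t-\tau)}\|\Sigma(\tau)\|_{-1,2}^2\,\D\tau.\label{o3}
\end{gather}
\end{Lemma}

\begin{proof}
By Theorem \ref{T1}, $H(t)\lesssim\ep^2$ for all $t\ge t_1$. We take $\vt_B=\tvt$ in \eqref{bal} and test the equation of continuity by $\widetilde{\mathfrak g}$. Using $\Grad\widetilde{\mathfrak g}=\ep\Grad G-\widetilde s\,\Grad\tvt$, we get
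\[
\big[H\big]_{t_1}^{t_2}+\int_{I\times\Omega}\tvt\,\D\sigma\le\intI{\Big(\kappa(\vt)\Grad\log\vt-\frac1\ep\Sigma\vv\Big)\cdot\Grad\tvt}.
\]
By \eqref{S1},
\[
\intO{\kappa(\vt)\Grad\log\vt\cdot\big(\tvt\Grad\log\vt-\Grad\tvt\big)}=\intO{\Big(\tvt\kappa(\vt)|\Grad\xi|^2+\big(\kappa(\vt)-\kappa(\tvt)\big)\Grad\tvt\cdot\Grad\xi\Big)}.
\]
The last term is $O(\ep)D$ by \eqref{o1}. Moreover, $\|\ep^{-1}\vv\cdot\Grad\tvt\|_{1,2}\lesssim D^{1/2}$ by \eqref{S2}. Therefore
\begin{equation}\label{o4}
\big[H\big]_{t_1}^{t_2}+c\,\cD+c\,(\sigma-\sigma_0)(I\times\Omega)\le\mathcal{J}:=C\int_I\|\Sigma\|_{-1,2}^2\dt.
\end{equation}
This holds on any later interval as well. Since $\|\Sigma\|_{-1,2}^2\lesssim\|\Sigma\|_{4/3}^2\lesssim H$, Gr\"onwall's lemma gives \eqref{o2}.

Next, we repeat Steps 1 and 2 in the proof of Lemma \ref{L2} with
\[
K=K_0,\qquad f=b(\vr)-\tvr,\qquad\cP=(p-\widetilde p)f-2\pb(\vr-b(\vr)).
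\]
Inequalities \eqref{p1} and \eqref{p2} persist, with $p-\widetilde p$ in place of $p-\pb$. Formula \eqref{p3} is unchanged, as $\tvr$ does not depend on time. By \eqref{S1}, the density in $J_0$ is replaced by $\vr-\tvr$, whence $|J_0|\lesssim\ep M$. Finally, \eqref{o1} replaces \eqref{e1}, which removes the terms $\ep^2$. For small $\ep$ we obtain
\[
\int_IH\dt\le C\ep M+C\cD\le\frac12M+C\cD.
\]
Let $1\le|I|\le2$. Inequality \eqref{o4} implies
\[
M\le H(t_1)+\mathcal{J},\qquad H(t_2)\le\int_IH\dt+\mathcal{J},\qquad c\,\cD\le H(t_1)-H(t_2)+\mathcal{J}.
\]
Combining the last four inequalities, we find a constant $C_1$ such that
\[
(1+C_1)H(t_2)\le\Big(\frac12+C_1\Big)H(t_1)+C\mathcal{J}.
\]
Iteration, together with \eqref{o4} for the intermediate times, gives \eqref{o3}.
\end{proof}

\subsection{Linearization}

The linearized OB system for ${\bf Y}=(\vU,Z)$, with zero boundary values, is
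\begin{equation}\label{lin}
\rb\partial_t\vU+\Grad\Pi=\mu_0\Del\vU+\rb\alpha gZ{\bf e}_3,\qquad\Div\vU=0,\qquad\rb c_p\partial_t\Lambda Z=\kappa_0\Del Z+\rb c_p\Gamma_sU_3.
\end{equation}
In the next lemma, the amplitude of the perturbation may be arbitrarily small compared with $\ep$.

\begin{Lemma}\label{L7}
Consider a sequence of weak solutions with $\ep\to0$, each shifted so that $t=0$ corresponds to a regular time. Suppose that $A=\sqrt{H(0)}$ is positive and $A/\ep\to0$. Then there is a solution
\[
{\bf Y}\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);W^{1,2}_0)
\]
of \eqref{lin} with $\|{\bf Y}(0)\|_2\lesssim1$ such that, along a subsequence,
\begin{equation}\label{o5}
\frac{\Sigma(t)}A\to\frac{\rb c_p}\tb\Lambda Z(t)\ \ \mbox{in}\ W^{-1,2}(\Omega),\qquad\frac1A\intO{\vr\vv(t)\cdot\bphi}\to\rb\intO{\vU(t)\cdot\bphi}.
\end{equation}
Here $\bphi\in C^1(\overline\Omega;\R^3)\cap V$ is any solenoidal field, and the convergence is uniform on bounded sets of regular times $t\ge0$.
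\end{Lemma}

\begin{proof}
We work on a bounded time interval, on which the constants may depend. By \eqref{o2}, we can assume that $\vv/A\to\vU$ and $\tb\xi/A\to Z$ weakly in $L^2W^{1,2}_0$, and that $(\vr-\tvr)/A\to\fR$ weakly-(*) in $L^\infty L^{5/3}$. Since $|\vt-\tvt-\tvt\xi|\lesssim\xi^2+W^2$, the function $Z$ is also the weak-(*) limit of $(\vt-\tvt)/A$ in $L^\infty L^2$. By \eqref{o2} and lower semicontinuity, $\|{\bf Y}\|_{L^\infty(0,1;L^2)}\lesssim1$.

The momentum equation reads
\begin{equation}\label{o6}
\ep\partial_t(\vr\vv)+\Div(\vr\vv\otimes\vv)+\Grad(p-\widetilde p)=\ep\,\Div\bS(\vt,\Ds\vv)-\ep g(\vr-\tvr){\bf e}_3.
\end{equation}
Dividing by $A$, we find in the limit $\Grad(p_\vr\fR+p_\vt Z)=0$. Thus $\fR=-\rb\alpha(Z-\av{Z})$, and the weak limit of $\Sigma/A$ is $\rb c_p\Lambda Z/\tb$. Next, we divide \eqref{o6} by $\ep A$ and use solenoidal test functions. The convective term is $O(A/\ep)$, so we obtain the first equation in \eqref{lin}. The equation of continuity gives $\Div\vU=0$.

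Subtracting the static solution from the entropy balance, we get
\begin{equation}\label{o7}
\partial_t\Sigma+\frac1\ep\Div(\Sigma\vv)+\frac1\ep\vr v_3\widetilde s\,'-\Div\Big(\kappa\Grad\xi+(\kappa-\widetilde\kappa)\Grad\log\tvt\Big)=\sigma-\widetilde\kappa|\Grad\log\tvt|^2.
\end{equation}
The right--hand side equals
\[
(\sigma-\sigma_0)+\vt^{-1}\bS(\vt,\Ds\vv):\Ds\vv+\kappa|\Grad\xi|^2+2\kappa\Grad\xi\cdot\Grad\log\tvt+(\kappa-\widetilde\kappa)|\Grad\log\tvt|^2.
\]
By \eqref{o1} and \eqref{o2}, its total variation is $O(A^2+\ep A)$. The flux in the large bracket equals $\kappa_0\Grad\xi$ up to an error of the same order in $L^1L^1$. The flux $\Sigma\vv/\ep$ is $O(A^2/\ep)$ in $L^1L^1$. All these errors are $o(A)$. Finally, Gibbs' equation, \eqref{S1} and \eqref{S2} give
\[
\widetilde s\,'=\frac{c_p}\tb\tvt'-\frac\alpha\rb\widetilde p\,'+O(\ep^2)=-\ep\frac{c_p}\tb\Gamma_s+O(\ep^2).
\]
Dividing \eqref{o7} by $A$, we obtain the last equation in \eqref{lin}.

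The same estimates show that $A^{-1}\intO{\Sigma\phi}$, for $\phi\in C^1_c(\Omega)$, and $A^{-1}\intO{\vr\vv\cdot\bphi}$ are equicontinuous up to uniformly vanishing errors. Moreover, $\Sigma/A$ is bounded in $L^{4/3}$, which is compactly embedded in $W^{-1,2}$. This proves \eqref{o5}. The continuity of ${\bf Y}$ in $L^2$ is standard for the linear parabolic system \eqref{lin}.
\end{proof}

For $m>0$, we consider Joseph's energy and the corresponding quadratic form,
\begin{align*}
|{\bf Y}|_m^2&=\rb\intO{\big(|\vU|^2+mc_pZ\Lambda Z\big)},\\
Q_m({\bf Y})&=\intO{\Big(\mu_0|\Grad\vU|^2+m\kappa_0|\Grad Z|^2-\rb(\alpha g+mc_p\Gamma_s)ZU_3\Big)}.
\end{align*}
Solutions of \eqref{lin} satisfy
\begin{equation}\label{o8}
\frac12\ddt|{\bf Y}|_m^2+Q_m({\bf Y})\le0.
\end{equation}
By \eqref{OB4} and \eqref{th}, so does ${\bf Y}=(\vU,\fT-\fT_B)$ for any element of $\cA$.

If $\Gamma_s>0$, we choose $m=\alpha g/(c_p\Gamma_s)$. In the variables $\sqrt{\mu_0}\,\vU$ and $\sqrt{m\kappa_0}\,Z$, the mixed term has the coefficient $-2\sqrt\Ra$. By \eqref{Rac}, the form $Q_m$ is coercive for $\Ra<\Ra_c$ and takes negative values for $\Ra>\Ra_c$. If $\Gamma_s<0$, we choose $m$ so that the mixed term vanishes. If $\Gamma_s=0$, we take $m$ large. In both cases $Q_m$ is coercive.

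\subsection{Proof of Theorem \ref{T3}(i)}

{\bf Small perturbations.} By \eqref{o8}, every limit in Lemma \ref{L7} satisfies $\|{\bf Y}(t)\|_2\lesssim e^{-ct}$. Inserting \eqref{o5} in \eqref{o3}, we get along the subsequence
\[
H(t)\le\big(C_1e^{-c_1t}+o(1)\big)H(0),
\]
locally uniformly in $t$. The constants $c_1,C_1$ do not depend on the sequence. Fix $N\ge1$ with $C_1e^{-c_1N}\le1/4$. We claim that there are $\ep_0,a_0\in(0,1)$ such that, for $\ep\le\ep_0$ and regular $t_1,t_2$,
\[
\tE(t_1)\le a_0,\quad N\le t_2-t_1\le N+1\qquad\Longrightarrow\qquad\tE(t_2)\le\frac12\tE(t_1).
\]
If $\tE(t_1)=0$, this follows from \eqref{o2}. Otherwise, a sequence of counterexamples with $\ep_0,a_0\to0$ would satisfy the hypotheses of Lemma \ref{L7} and contradict the preceding bound. By iteration and \eqref{o2},
\begin{equation}\label{o9}
\tE(t)\lesssim e^{-c(t-t_1)}\tE(t_1)\quad\mbox{for}\ t\ge t_1,\qquad\mbox{whenever}\ \tE(t_1)\le a_0.
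\end{equation}

{\bf Arbitrary data.} By \eqref{o8}, the attractor $\cA$ is a single point, with $\vU=0$ and $\fT=\fT_B$. We claim that there is $L>0$ such that, for small $\ep$, every weak solution satisfies $\tE(t_1)\le a_0$ at some regular time $t_1\in(t_*+L,t_*+L+1)$.

Suppose not, and take counterexamples with $\ep\to0$ and $L\to\infty$. We apply Proposition \ref{P2} to these solutions, shifted by $t_*+L$, and also to the static solutions. Both sequences have the same limit. Hence $E_\ep(\vr,\vt,\vu\,|\,\tvr,\tvt)\to0$ in measure on $(0,1)\times\Omega$. This function is bounded by $C+CE_\ep(\vr,\vt,\vu\,|\,\rb,\tb)$, which is equi--integrable by \eqref{w0}. Thus $\int_0^1\tE\dt\to0$, a contradiction.

If $\tE(0)\le a_0$, the statement of the theorem follows from \eqref{o9}. Otherwise $\tE(0)\approx1+\cE_0$. For $t\le t_*+L+1$, Theorem \ref{T1} gives
\[
\tE(t)\lesssim(1+\cE_0)\exp\Big(-c\big[t-C\ep\sqrt{\cE_0}\,\big]^+\Big),
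\]
because the right--hand side is at least $e^{-c(L+1)}$ at these times. Using \eqref{o9} for $t\ge t_1$, and decreasing $c$ if necessary, we extend the bound to all $t$. \qed

\subsection{Proof of Theorem \ref{T3}(ii)}

For $m=\alpha g/(c_p\Gamma_s)$, system \eqref{lin} is the gradient flow of $\frac12Q_m$ with respect to $|\cdot|_m$. Its generator is self--adjoint and has a compact resolvent. Since $\Ra>\Ra_c$, the largest eigenvalue $\nu_1$ is positive. Choose $\nu_2\in(0,\nu_1)$ above the rest of the spectrum.

Let $(\bphi_j,\psi_j)$, $j=1,\dots,n$, be an orthonormal basis of the eigenspace of $\nu_1$. These functions are smooth by elliptic regularity. Also $\bphi_1\ne0$, because $Q_m(0,Z)\ge0$. We measure the unstable part of a weak solution by
\[
y(t)=\sum_{j=1}^n\Big(\intO{\big(\vr\vv\cdot\bphi_j+m\tb\,\Sigma\psi_j\big)(t)}\Big)^2.
\]
We have $y\lesssim H$ as long as $H\le1$.

In the situation of Lemma \ref{L7}, let $y_\infty$ be the squared norm of the projection of ${\bf Y}(0)$ onto this eigenspace. Then $\|{\bf Y}(t)\|_2^2\lesssim e^{2\nu_1t}y_\infty+e^{2\nu_2t}$. By \eqref{o5} and \eqref{o3},
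\begin{equation}\label{o10}
\frac{y(t)}{H(0)}=e^{2\nu_1t}y_\infty+o(1),\qquad\frac{H(t)}{H(0)}\le C_1\big(e^{2\nu_1t}y_\infty+e^{2\nu_2t}\big)+o(1),
\end{equation}
locally uniformly in $t\ge0$. The constant $C_1$ does not depend on the sequence.

The data $(\tvr,\tvt,\delta\bphi_1)$ satisfy $H(0)\approx y(0)\approx\ep^2\delta^2$. Fix $C_2\ge3C_1$ such that $H(0)\le C_2y(0)$ for all these data. Then fix $N\ge1$ such that
\[
e^{2\nu_1N}\ge3,\qquad C_2e^{-2(\nu_1-\nu_2)N}\le1.
\]
We claim that there are $\ep_0,a_0\in(0,1)$ such that, for $\ep\le\ep_0$ and regular times with $N\le t_2-t_1\le N+1$,
\begin{equation}\label{o11}
0<H(t_1)\le\min\{a_0\ep^2,\,C_2y(t_1)\}\qquad\Longrightarrow\qquad y(t_2)\ge2y(t_1),\quad H(t_2)\le C_2y(t_2).
\end{equation}
Otherwise, we apply \eqref{o10} to a sequence of counterexamples, shifted by $t_1$. Its limit satisfies $y_\infty\ge1/C_2$. By the choice of $N$, we get $y(t_2)\ge(3-o(1))y(t_1)$ and $H(t_2)\le(2C_1+o(1))y(t_2)$, which is a contradiction.

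Finally, we apply \eqref{o11} repeatedly, starting at $t=0$. As long as $\tE\le a_0$, the quantity $y$ at least doubles at each step. Since $y(0)\approx\ep^2\delta^2$ and $y\lesssim\ep^2\tE$, this can continue for at most $C|\log\delta|$ steps. Theorem \ref{T3} is proved. \qed

\end{document}
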